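# Shortest Solutions of the Rubik's Cube Are Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an $n\times n\times n$ Rubik's Cube has been scrambled and that we may turn one slice at a time. The *distance* of the configuration is the least number of turns that solve it. Computing the distance is known to be NP-hard, and Demaine, Demaine, Eisenstat, Lubiw and Winslow asked in 2011 whether it can be approximated within a constant factor. We show that it cannot, unless $\mathsf P=\mathsf{NP}$. Our main tool is a relation between short solutions and a two-sided variant of Set Cover, in which each set is a long detour shared by many repairs. Furthermore, we rule out an $n^{1-\varepsilon}$-factor approximation for every $\varepsilon>0$, provided that there are pseudorandom functions in $\mathsf{NC}^1$.

## 1 Introduction

In combinatorial reconfiguration, one object is to be turned into another by a sequence of elementary moves. Often it is easy to find some such sequence, and the real difficulty is to find a short one. Minimizing the number of moves is NP-hard for the $(n^2-1)$-puzzle [19], for triangulations of point sets [18] and of convex polygons [9], and for walks on simple polytopes [3].

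These problems differ in how well they can be approximated. The $(n^2-1)$-puzzle has a constant-factor approximation [19], whereas the distance between two matchings has none unless $\mathsf P=\mathsf{NP}$ [4]. We show that the Rubik's Cube is of the second kind.

**Reconfiguration of the cube.** We only need cubes of even side length $n=2h$. A *sticker* is a point of $\{\pm1,\dots,\pm(h+1)\}^3$ with exactly one coordinate of absolute value $h+1$. This coordinate determines its *face*.

An axis and a number $c\in\{\pm1,\dots,\pm h\}$ define a *slice* of *index* $|c|$. It consists of the stickers whose coordinate on that axis is $c$, together with the adjacent face if $|c|=h$. A *move* rotates one slice about its axis by a multiple of $90^\circ$.

A coloring of the stickers with six colors is *solved* if each color fills one face. A *configuration* $\kappa$ is a coloring that can be solved by moves, and $\operatorname{dist}(\kappa)$ is the least number of moves needed.

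> **Cube Distance**
> **Input:** A configuration $\kappa$ of the $n\times n\times n$ cube.
> **Task:** Compute $\operatorname{dist}(\kappa)$.

**Related results.** Demaine, Demaine, Eisenstat, Lubiw and Winslow [7] proved that the largest distance is $\Theta(n^2/\log n)$. They asked whether Cube Distance is NP-hard and whether it has a polynomial-time constant-factor approximation. Demaine, Eisenstat and Rudoy [8] answered the first question by a reduction from Hamiltonicity of grid graphs. To the best of our knowledge, the second has remained open, and not even an approximation scheme has been ruled out.

Our reduction shares its covering theme with one that Bousquet, Hatanaka, Ito and Mühlenthaler [4] use for matchings. They represent each item of a Set Cover instance by a local defect and each set by a long detour. Any detour whose set contains an item allows its defect to be repaired, and the outcome does not depend on which detour is used. The length of a shortest transformation is therefore governed by the size of a smallest cover. Pilz [18] had used shared detours for Vertex Cover. Logarithmic hardness is also known for odd matchings [10] and independent set polytopes [5].

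**Our results.** Our main result answers the second question of [7].

**Theorem 1.** *For every constant $C\ge1$, it is NP-hard to approximate Cube Distance within a factor of $C$.*

The theorem also holds if only quarter turns are allowed, since this changes distances by a factor of at most two.

The cube differs from the setting of [4] in two ways. First, a repair needs the cooperation of two slices, so we work with a covering problem in which a set is paid for on two sides. Second, there is no input graph that could forbid unwanted moves. We have to design a configuration for which *every* short solution reveals a cover, and most of the paper is devoted to this.

Under a standard cryptographic assumption we obtain a much larger factor.

**Theorem 2.** *If there are pseudorandom functions in $\mathsf{NC}^1$, then for every $\varepsilon>0$ there is no polynomial-time $n^{1-\varepsilon}$-factor approximation algorithm for Cube Distance.*

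Such functions exist if factoring Blum integers is hard, and also under the decisional Diffie–Hellman assumption [16].

**Notation.** We write $[k]=\{1,\dots,k\}$, and $x|_A$ for the restriction of a vector $x$ to a set $A$ of coordinates. Logarithms are binary. Boolean operations on $0/1$-matrices are entrywise. Statements marked $(\ast)$ are proved in the appendix.

Section 2 explains how to encode matrices by configurations. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4.

## 2 Matrices on the Cube

Partition the indices in $[h-1]$ into *rows* $\mathcal R$ and *columns* $\mathcal C$. Let $\Omega$ be the group of the 24 rotations of the cube. Every move maps every $\Omega$-orbit of stickers to itself.

The *cluster* of $(p,q)\in\mathcal R\times\mathcal C$ is the orbit of the sticker $(p,q,h+1)$. Distinct pairs have disjoint clusters. We identify each cluster with $\Omega$ by the bijection $\rho\mapsto\rho(p,q,h+1)$. The face on which $\rho$ lies is the same for all clusters.

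Only moves of index $p$, $q$ or $h$ affect the cluster of $(p,q)$. Whether $\rho(p,q,h+1)$ lies in a given slice of index $p$ depends only on $\rho(1,0,0)$. Hence a move of index $p$ induces a permutation of $\Omega$ that does not depend on $q$. Likewise, the permutation induced by a move of index $q$ does not depend on $p$, and the one induced by a move of index $h$ depends on neither.

Fix a solved coloring and a 3-cycle $\gamma$ on $\Omega$ whose points do not all lie on one face. For a matrix $F\in\{0,1\}^{\mathcal R\times\mathcal C}$, let $\kappa_F$ be the coloring obtained by applying $\gamma$ to every cluster with $F(p,q)=1$.

Let $\operatorname{cost}(F)$ be the least number $c$ with the following property: for every even permutation $g$ of $\Omega$, some sequence of at most $c$ moves acts as $g$ on all clusters with $F(p,q)=1$ and fixes all other stickers. Taking $g=\gamma^{-1}$ gives
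$$\operatorname{dist}(\kappa_F)\le\operatorname{cost}(F).$$

Suppose that some of the rows and columns are given one *key* each. The matrix that is $1$ exactly when the row and the column both have keys, and these are equal, is an *equality test*. Its *size* is the number of rows and columns that have a key.

The next lemma combines the simultaneous solving of clusters from [7] with Barrington's use of commutators [2].

**Lemma 3** $(\ast)$**.** *There is an absolute constant $c_0$ such that the following hold.*

1. *An equality test of size $s$ has cost at most $c_0s$.*
2. *If $F\wedge F'=0$, then $\operatorname{cost}(F\vee F')\le\operatorname{cost}(F)+\operatorname{cost}(F')$.*
3. *For all $F,F'$ we have $\operatorname{cost}(F\wedge F')\le2\operatorname{cost}(F)+2\operatorname{cost}(F')$.*
4. *A matrix computed from equality tests by a formula of depth $d$, with negations and binary gates $\wedge,\vee$, has cost at most $3c_04^dh$.*

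By the first two parts, every $\kappa_F$ is a configuration. For lower bounds we use the following property.

**Lemma 4.** *Given a sequence that solves $\kappa_F$, we can label its moves of index less than $h$ by permutations of $\Omega$ so that the following holds. The entry $F(p,q)$ is determined by the list of labels of the moves of index $p$ or $q$, in their order of occurrence.*

*Proof.* Suppose that a move of index less than $h$ induces the permutation $g$. Let $\varphi$ be the permutation induced by all earlier moves of index $h$, and label the move by $\varphi^{-1}g\varphi$.

The whole sequence acts on the cluster of $(p,q)$ as the product of the listed labels, followed by the product of all moves of index $h$. The latter product is the same for all clusters, and so is the final coloring. Hence the list determines the initial coloring of the cluster. By the choice of $\gamma$, this coloring determines $F(p,q)$. ∎

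## 3 Hardness of Cube Distance

We reduce from the following problem, which resembles hub labeling [6].

> **Two-Sided Set Cover**
> **Input:** A bipartite multigraph $G=(U\cup V,E)$ without isolated vertices, and a nonempty *list* $S_e\subseteq[r]$ for each edge $e$.
> **Task:** Choose a set $X_v\subseteq[r]$ for each vertex $v$ such that $X_u\cap X_v\cap S_e\neq\emptyset$ for each edge $e=uv$, minimizing $\sum_v|X_v|$.

The edges are the items, and $\tau\in[r]$ stands for the set of edges whose list contains $\tau$. A set covers an edge only if both ends pay for it. We call a feasible solution a *cover*, write $\mathrm{OPT}$ for the minimum, and let $N=|U\cup V|$. Clearly $N\le\mathrm{OPT}\le rN$.

**Lemma 5** $(\ast)$**.** *For every $K\ge2$ there are integers $r\ge6$, $\Delta$ and $d\ge1$ such that it is NP-hard to distinguish $\mathrm{OPT}\le2dN$ from $\mathrm{OPT}>KdN$ on instances with lists in $[r]$ and maximum degree at most $\Delta$.*

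From now on $r\ge 6$ and $\Delta$ are constants. We fix a prime $m$ that is sufficiently large in terms of $r$ and $\Delta$. By taking disjoint copies of the instance, we may assume that $N$ is sufficiently large in terms of $r$, $\Delta$ and $m$.

### 3.1 The Construction

Let $\Gamma=\mathbb F_m^r$, and call its elements *points*. A *line of direction* $\tau\in[r]$ consists of $m$ points that differ only in coordinate $\tau$. There are
$$L:=m^{r-1}$$
lines of each direction. The detour for the set $\tau$ will perform one equality test for each line of direction $\tau$.

For $j\in\Gamma$ and $\tau\in[r]$, define a field element and a polynomial by
$$s(j)=\sum_{t=1}^r j_t,\qquad \phi_{\tau,j}(z)=\sum_{t\ne\tau}j_t\,z^{2t}.$$
Both are linear in $j$. The value $s(i)$ parametrizes the points $i$ of any line. For fixed $\tau$, the polynomial $\phi_{\tau,j}$ determines the line of direction $\tau$ through $j$, and conversely. For $S\subseteq[r]$ let
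$$Z_\tau(j)=\{i\in\Gamma: s(i)\ne s(j),\ \phi_{\tau,i}(s(i))=\phi_{\tau,j}(s(i))\},\qquad J_S(j)=\{j\}\cup\bigcup_{\tau\in S}Z_\tau(j).$$
We abbreviate $J_{[r]}(j)$ to $J(j)$.

The set $Z_\tau(j)$ contains the line of direction $\tau$ through $j$, except for $j$ itself. Its other points are padding, chosen so that all the sets $Z_\tau(j)$ can be assembled from few pieces. Padding that is cheap to cover also appears in hardness proofs for biclique covers [22, 13].

The next lemma says that the padding does not obscure the lines. A *chain* is a sequence of distinct points in which $i\in J(j)$ whenever $i$ precedes $j$. Let
$$\beta=r(2r+1)+1,\qquad \beta'=\beta+2\beta r2^{\beta}.$$
These numbers do not depend on $m$.

**Lemma 6** $(\ast)$**.**

1. *If a line $\ell$ has more than $\beta$ points in $J_S(j)$, then $j\in\ell$ and the direction of $\ell$ lies in $S$.*
2. *Every chain of $\beta'$ points has $2\beta+1$ points on one line.*

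We now define the matrix. Its rows are the triples $(u,\sigma,x)$ and its columns are the triples $(v,\sigma',y)$, where
$$u\in U,\quad v\in V,\quad \sigma,\sigma'\in\Gamma,\quad x,y\in[N]^\Gamma.$$
Thus the coordinates of $x$ and $y$ are indexed by points. For such a row and column we always write $j=\sigma+\sigma'$. The entry of $F$ is $1$ if and only if
$$x\text{ and }y\text{ agree on }J_{S_e}(j)\text{ for some edge }e\text{ between }u\text{ and }v.$$

Each vertex owns $W:=m^rN^{m^r}$ indices, so we take $h=WN+1$. Since $m$ and $r$ are constants, the configuration $\kappa_F$ can be computed in polynomial time.

### 3.2 Proof of Theorem 1

The following two lemmas turn covers into solutions and solutions into covers.

**Lemma 7.** $\operatorname{dist}(\kappa_F)\le(2c_0+2)\,LW\cdot\mathrm{OPT}$.

**Lemma 8.** $\operatorname{dist}(\kappa_F)\ge LW\,(\mathrm{OPT}-N)$.

*Proof of Theorem 1.* Apply Lemma 5 with $K=(4c_0+4)C+1$ and construct $\kappa_F$. If $\mathrm{OPT}\le2dN$, then
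$$\operatorname{dist}(\kappa_F)\le(4c_0+4)\,dLWN.$$
If $\mathrm{OPT}>KdN$, then
$$\operatorname{dist}(\kappa_F)>(K-1)\,dLWN=C(4c_0+4)\,dLWN.$$
A $C$-factor approximation distinguishes these two cases. ∎

### 3.3 Proof of Lemma 7

Let $(X_v)$ be an optimal cover. For each $\tau\in[r]$ we define an expensive matrix $E_\tau$, the detour, and a cheap matrix $M_\tau$ that selects the entries for which this detour is used.

**The detours.** Let $E_\tau$ be $1$ if $\tau\in X_u\cap X_v$ and the vectors $x,y$ agree on the line of direction $\tau$ through $j$.

For each line $\ell$ of direction $\tau$, fix a point $j_\ell\in\ell$ and consider the following equality test. Only indices whose vertex has chosen $\tau$ get a key. The key of a row is $(\phi_{\tau,\sigma},\,x|_\ell)$, and the key of a column is $(\phi_{\tau,j_\ell-\sigma'},\,y|_\ell)$. The first components are equal exactly if $j\in\ell$.

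Hence $E_\tau$ is the disjoint union of these $L$ tests. Each has size $W\cdot|\{v:\tau\in X_v\}|$, where $v$ ranges over all vertices. By Lemma 3,
$$\sum_\tau\operatorname{cost}(E_\tau)\le c_0LW\cdot\mathrm{OPT}.\tag{1}$$

**The selectors.** For a row and a column, let $T$ be the set of all $\tau$ such that $x$ and $y$ agree on $Z_\tau(j)$. For $a,b\in\mathbb F_m$ put
$$A_{\tau,a,b}=\{i\in\Gamma:s(i)=a,\ \phi_{\tau,i}(a)=b\}.$$
Then $\tau\notin T$ if and only if
$$\bigvee_{a,b\in\mathbb F_m}\Big(s(j)\ne a\ \wedge\ \phi_{\tau,j}(a)=b\ \wedge\ x|_{A_{\tau,a,b}}\ne y|_{A_{\tau,a,b}}\Big).$$
Since $s$ and $\phi$ are linear in $j=\sigma+\sigma'$, each of the three conditions is an equality test or the negation of one. So the condition $\tau\in T$ has a formula of depth $2\log m+O(1)$.

Let $M_\tau$ be $1$ if some edge $e$ between $u$ and $v$ has $S_e\subseteq T$, and $\tau$ is the least element of $T\cap X_u\cap X_v$.

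Partition the adjacent pairs $(u,v)$ into matchings such that, within each matching, all pairs have the same family of lists and the same set $X_u\cap X_v$. The number of matchings needed is bounded in terms of $r$ and $\Delta$, and membership of $(u,v)$ in a matching is an equality test. The matrix $M_\tau$ is a Boolean function of these tests and of the $r$ conditions that describe $T$. It therefore has a formula of depth $2\log m+O_{r,\Delta}(1)$, and its cost is $O_{r,\Delta}(m^4h)$. As $L\ge m^5$ and $m$ is large,
$$\sum_\tau\operatorname{cost}(M_\tau)\le LWN\le LW\cdot\mathrm{OPT}.\tag{2}$$

**Combining them.** We claim that $F$ is the disjoint union of the matrices $M_\tau\wedge E_\tau$. Consider any entry. If no edge $e$ between $u$ and $v$ has $S_e\subseteq T$, then $F$ and all $M_\tau$ are $0$.

Otherwise, $F$ is $1$ if and only if $x_j=y_j$. Since $(X_v)$ is a cover, the set $T\cap X_u\cap X_v$ is nonempty, so exactly one $M_\tau$ is $1$. For this $\tau$ the vectors agree on $Z_\tau(j)$, and hence on all points other than $j$ of the line of direction $\tau$ through $j$. Thus $E_\tau$ is also $1$ if and only if $x_j=y_j$.

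This proves the claim. The lemma now follows from (1), (2) and Lemma 3. ∎

### 3.4 Proof of Lemma 8

We assign to each move at most one line of $\Gamma$, and then read off a cover from the lines through a random point. The guiding fact is that every linear order of a large grid is lexicographic on some subgrid [12]. That theorem is not sufficient here, because different edges of $G$ could lead to different subgrids. We use a counting argument instead.

Fix a shortest sequence that solves $\kappa_F$, and label it as in Lemma 4. We may assume that its length is at most $rLWN$, since $\mathrm{OPT}\le rN$. The *time* of a move is its position in the sequence.

Let $D=\lceil\log(rLWN)\rceil+1=\Theta(\log N)$. By an *interval* we mean a dyadic subinterval of $[2^{D-1}]$. Any two intervals are nested or disjoint, and each time lies in exactly $D$ of them. Asymptotic notation refers to $N\to\infty$ with $r,\Delta,m$ fixed.

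**Pinned and free points.** Let $k=L\sqrt m$. A row or column is *light* if it is the index of at most $k$ moves, and *heavy* otherwise. It is *active* in an interval $I$ if it is light and has a move in $I$.

Let $w=(v,\sigma,x)$ be a row or column and let $i\in\Gamma$. Varying $x_i$ over $[N]$ yields $N$ indices. Let $\delta_i(w,I)$ be the fraction of them that are active in $I$. This number does not depend on $x_i$, it is nondecreasing in $I$, and
$$\sum_I\delta_i(w,I)\le kD.\tag{3}$$
We say that $i$ is *pinned* for $w$ in $I$ if $\delta_i(w,I)\le D^{-4}$, and *free* if $\delta_i(w,I)\ge D^{-2}$. No point is both. In an interval of length one every point is pinned, because $1/N\le D^{-4}$.

**The line of a move.** Let $\mu$ be a move of a light index $w$. For $i\in\Gamma$, let $I_i(\mu)$ be the largest interval that contains the time of $\mu$ and in which $i$ is pinned for $w$. We say that $\mu$ *isolates* $i$ if all points outside $J(i)$ are free for $w$ in $I_i(\mu)$.

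List the points isolated by $\mu$ in order of nonincreasing $I_i(\mu)$. If $i$ precedes $i'$, then $i$ is pinned in $I_{i'}(\mu)$, and so $i\in J(i')$. Hence the list is a chain.

Call its first $\beta'$ points *early* for $\mu$; if the chain is shorter, all its points are early. If there are $\beta'$ early points, use Lemma 6 to fix a line $\ell(\mu)$ that contains $2\beta+1$ of them.

For an index $w$ and a point $j$, let $X(w,j)$ be the set of directions of those lines $\ell(\mu)$ that contain $j$, where $\mu$ ranges over the moves of $w$. For heavy $w$ this set is empty. A line contains a $1/L$ fraction of all points. So for uniformly random $j$,
$$\mathbb E\,|X(w,j)|\le\frac{\text{number of moves of index }w}{L}.\tag{4}$$

**An experiment for each edge.** Fix an edge $e=uv$. Choose $\sigma,\sigma'\in\Gamma$ and $x\in[N]^\Gamma$ uniformly and independently, and let $j=\sigma+\sigma'$. Let $y$ agree with $x$ on $J_{S_e}(j)$, and choose its other coordinates uniformly and independently. Put
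$$p=(u,\sigma,x),\qquad q=(v,\sigma',y).$$
The row $p$ is uniform among the indices of $u$ and independent of $j$. The same holds for $q$ and $v$.

**Claim 1.** *With probability $1-o(1)$, uniformly in $e$, the following hold.*

* *(a) If $p$ and $q$ are light, then there is an interval in which both are active and $j$ is pinned for both.*
* *(b) In each interval in which both are active, all points outside $J_{S_e}(j)$ are free for both.*
* *(c) If one of them is active in an interval, and a point is pinned for it there, then this point is not free for the other in that interval.*

*Proof.* (a) Condition on $\sigma,\sigma'$ and on all coordinates of $x$ and $y$ other than $j$. Write $p_a$ and $q_a$ for the row and the column whose coordinate $j$ equals $a$. Then $F(p_a,q_b)=1$ if and only if $a=b$. Moreover, $(p,q)=(p_a,q_a)$ for a uniform $a\in[N]$.

Call an interval *small* if $j$ is pinned in it for both $p_a$ and $q_a$. This does not depend on $a$. By (3), at most $2kD^5$ intervals are not small. The maximal small intervals, which we call *cells*, partition the time axis. Each cell is the whole axis or a half of an interval that is not small, so there are at most $4kD^5+1$ cells.

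Suppose that $p_a$ and $q_a$ are light. The *signature* of $a$ records, for each of these two indices, the cells and labels of its moves in order of time. Since $k$ is constant, there are only $D^{O(1)}=o(N)$ signatures.

Suppose that (a) fails for $a$. Then no cell contains moves of both $p_a$ and $q_a$. If some $b\ne a$ had the same signature, the pairs $(p_a,q_a)$ and $(p_a,q_b)$ would have the same list of labels. This contradicts Lemma 4. So every value for which (a) fails has a signature of its own, and there are $o(N)$ such values.

(b) Condition on $\sigma,\sigma'$, take $i\notin J_{S_e}(j)$, and condition on all remaining choices except $x_i$. Now $q$ is fixed, and it is active in at most $kD$ intervals. If $i$ is not free for $p$ in one of them, then $p$ is active there with probability less than $D^{-2}$. Summing over these intervals, over $i$, and over the two roles of $p$ and $q$ gives a failure probability of at most $2m^rk/D=o(1)$.

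(c) Take $i\in\Gamma$. Condition on $\sigma,\sigma'$ and on all coordinates of $x$ and $y$ other than $i$. This fixes $\delta_i(p,I)$ and $\delta_i(q,I)$ for all $I$, and leaves $x_i$ uniform. By (3), the point $i$ is free for $q$ in at most $kD^3$ intervals. If $i$ is pinned for $p$ in one of them, then $p$ is active there with probability at most $D^{-4}$. Summing as before gives at most $2m^rk/D=o(1)$. ∎

**Claim 2.** *Suppose that (a)–(c) hold, that $p$ and $q$ are light, and that $j$ is not early for any of their moves. Then $X(p,j)\cap X(q,j)\cap S_e\ne\emptyset$.*

*Proof.* Let $I$ be an interval as in (a), and let $\mu$ and $\mu'$ be moves of $p$ and $q$ in $I$. Then $I\subseteq I_j(\mu)$, so by (b) the move $\mu$ isolates $j$.

As $j$ is not early, the line $\ell=\ell(\mu)$ is defined and contains a set $Y$ of $2\beta+1$ points that precede $j$ in the chain of $\mu$. For $i\in Y$ we have $I\subseteq I_j(\mu)\subseteq I_i(\mu)$, so $i$ is pinned for $p$ in $I$. By (b), it follows that $Y\subseteq J_{S_e}(j)$. By Lemma 6, the line $\ell$ contains $j$ and its direction lies in $S_e$.

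The same argument for $\mu'$ gives a line $\ell'$ through $j$ and a set $Y'\subseteq\ell'$. It remains to show that $\ell=\ell'$.

Suppose not. Then the two lines meet only in $j$, which lies in neither $Y$ nor $Y'$. By Lemma 6, each $i\in Y$ satisfies $|J(i)\cap Y'|\le\beta$, and each $i'\in Y'$ satisfies $|J(i')\cap Y|\le\beta$. Since $2\beta(2\beta+1)<(2\beta+1)^2$, there are $i\in Y$ and $i'\in Y'$ with $i'\notin J(i)$ and $i\notin J(i')$.

The intervals $I_i(\mu)$ and $I_{i'}(\mu')$ both contain $I$, so they are nested. By symmetry, assume that $I_i(\mu)\subseteq I_{i'}(\mu')$. Since $\mu$ isolates $i$, the point $i'$ is free for $p$ in $I_i(\mu)$, and hence in $I_{i'}(\mu')$. But in the latter interval $q$ is active and $i'$ is pinned for $q$. This contradicts (c). ∎

Let $\varepsilon_e$ be the probability that $X(p,j)\cap X(q,j)\cap S_e=\emptyset$. We bound the probabilities of the remaining events excluded in Claim 2.

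* There are at most $rLWN/k=rWN/\sqrt m$ heavy indices. So the probability that $p$ or $q$ is heavy, summed over all edges, is at most $\Delta rN/\sqrt m$.
* For a fixed light index, a uniform point is early for one of its moves with probability at most $k\beta'/m^r=\beta'/\sqrt m$.

Since $|E|\le\Delta N$ and $N$ is large, the two claims give
$$\sum_{e\in E}\varepsilon_e\le\eta\Delta N,\qquad\text{where }\eta=\frac{r+2\beta'+1}{\sqrt m}.\tag{5}$$

**Extracting a cover.** Choose $\sigma,\sigma'$ and $x$ uniformly and independently, once for the whole graph, and let $j=\sigma+\sigma'$. Define
$$X_u=X((u,\sigma,x),j)\quad(u\in U),\qquad X_v=X((v,\sigma',x),j)\quad(v\in V).$$
By (4), the expected total size of these sets is at most $\operatorname{dist}(\kappa_F)/(LW)$.

We compare this choice with the experiment for an edge $e=uv$. In both, condition on $\sigma$, $\sigma'$ and the restriction of $x$ to $J_{S_e}(j)$. Let $\pi$ and $\pi'$ be the conditional distributions of $X_u$ and $X_v$. In the experiment, $X(p,j)$ and $X(q,j)$ have these same conditional distributions, and they are conditionally independent.

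Let $\mathcal B$ be the set of pairs $(A,A')$ of subsets of $[r]$ with $A\cap A'\cap S_e=\emptyset$, so that $|\mathcal B|\le4^r$. The conditional probability that $(X_u,X_v)\in\mathcal B$ is at most
$$\sum_{\mathcal B}\min\{\pi(A),\pi'(A')\}\le\sum_{\mathcal B}\sqrt{\pi(A)\pi'(A')}\le2^r\Big(\sum_{\mathcal B}\pi(A)\pi'(A')\Big)^{1/2}.$$
The last sum has expectation $\varepsilon_e$. By Jensen's inequality, the edge $e$ is uncovered with probability at most $2^r\sqrt{\varepsilon_e}$.

By (5) and the Cauchy–Schwarz inequality, the expected number of uncovered edges is at most $2^r\Delta N\sqrt\eta$. Since $m$ is large, this is at most $N/2$. We cover each such edge by adding one element of its list at both ends. The result is a cover of expected size at most $\operatorname{dist}(\kappa_F)/(LW)+N$, which proves the lemma. ∎

## 4 Hardness within Polynomial Factors

A family of *pseudorandom functions in $\mathsf{NC}^1$* consists of functions $f_a:\{0,1\}^\lambda\to\{0,1\}$ with efficiently samplable keys $a$. The value $f_a(z)$ is computable from $a$ and $z$ in polynomial time, and each $f_a$ has a formula of depth $O(\log\lambda)$. Moreover, no probabilistic polynomial-time algorithm with oracle access distinguishes $f_a$, for a random key, from a random function with non-negligible advantage.

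We combine Lemma 3 with the argument of Razborov and Rudich [21]. Kushilevitz and Weinreb [15] used a similar argument for communication complexity.

*Proof of Theorem 2.* Let $M=\lambda^c$, where the integer $c$ is chosen below. Take $M$ rows and $M$ columns, so that $n=4M+2$. Give each row $p$ an independent random key $a_p$, and give the columns distinct inputs $z_q\in\{0,1\}^\lambda$. Let $F(p,q)=f_{a_p}(z_q)$. By a hybrid argument over the rows, no polynomial-time algorithm distinguishes $F$ from a uniformly random matrix.

We first bound the cost of $F$. Write each $f_{a_p}$ as a complete binary tree of $\wedge$- and $\vee$-gates with literals at the leaves, using the same depth $O(\log\lambda)$ for all rows. Any condition that depends only on the row, or only on the column, is an equality test. We combine the trees into one formula as follows.

* A leaf becomes the disjunction, over the $2\lambda$ literals, of the condition that the row uses this literal at this leaf and the column satisfies it.
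* A gate with inputs $g,g'$ becomes $(g\wedge g')\vee(o\wedge(g\vee g'))$, where $o$ says that the row has an $\vee$-gate there.

The result is a formula for $F$ of depth $O(\log\lambda)$ over equality tests. By Lemma 3, we have $\operatorname{dist}(\kappa_F)\le\lambda^{c'}M$ for a constant $c'$ that does not depend on $c$.

On the other hand, there are $9n$ moves, so at most $6!\,(9n+1)^t$ configurations have distance at most $t$. The $2^{M^2}$ matrices give distinct configurations. A uniformly random matrix therefore has distance $\Omega(M^2/\log M)$ with probability $1-o(1)$.

Choose $c\ge2c'/\varepsilon$. An $n^{1-\varepsilon}$-factor approximation returns $O(M^{2-\varepsilon/2})$ on the pseudorandom matrix, and $\Omega(M^2/\log M)$ on almost all matrices. It distinguishes the two, a contradiction. ∎

We do not know whether the conclusion of Theorem 2 follows from $\mathsf P\ne\mathsf{NP}$ alone. Our proof of Theorem 1 also does not cover the flat $n\times n\times1$ puzzle, or metrics in which a block of adjacent slices turns in one move.

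## A Proofs Omitted from Section 2

*Proof of Lemma 3.* **Part 1.** We first treat a rectangle $R\times Q$, where $R\subseteq\mathcal R$ and $Q\subseteq\mathcal C$ are nonempty. Define the following permutations of the stickers.

* The permutation $a$ applies the quarter turn $(x,y,z)\mapsto(x,-z,y)$ to the slices $x=p$ for $p\in R$.
* The permutation $b_0$ applies the same turn to the slices $x=q$ for $q\in Q$.
* The permutation $t$ applies $(x,y,z)\mapsto(-y,x,z)$ to the top slice $z=h$.

Let $b=tb_0t^{-1}$. The support of $a$ consists of the stickers with $x\in R$. The support of $b$ consists of the stickers outside the top slice with $x\in Q$ and those in the top slice with $y\in Q$. Since $R\cap Q=\emptyset$, the supports meet exactly in the stickers $(p,q,h+1)$ with $(p,q)\in R\times Q$.

Hence the commutator $aba^{-1}b^{-1}$ is the identity on all orbits other than the clusters of these pairs. On each of these clusters the supports share a single point $o=(p,q,h+1)$. There the commutator is the 3-cycle $(o\ \ a(o))\,(b(o)\ \ a(o))$, where
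$$a(o)=(p,-h-1,q),\qquad b(o)=(q,-h-1,-p).$$
This is the same 3-cycle of $\Omega$ for all $(p,q)$. It moves one point of the top face and two points of an adjacent face. The commutator takes $2|R|+2|Q|+4$ moves.

We may conjugate this sequence by turns of these two faces. The supports of the resulting 3-cycles connect all eight points of $\Omega$ on the two faces. We may also conjugate by a rotation of the whole cube, which maps moves to moves and preserves every cluster. In this way we obtain 3-cycles whose supports connect all of $\Omega$. Such 3-cycles generate the alternating group.

Every even permutation of $\Omega$ is thus a product of a bounded number of them. It can be applied to the clusters of $R\times Q$ with at most $c_0(|R|+|Q|)$ moves, for an absolute constant $c_0$. An equality test is a union of rectangles, one for each key, and no two of them share a row or a column. Part 1 follows.

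**Part 2.** Concatenate the two sequences.

**Part 3.** Every element of an alternating group of degree at least five is a commutator of two of its elements [17]. Write $g=g_1g_2g_1^{-1}g_2^{-1}$. Take the commutator of a sequence for $F$ and $g_1$ with a sequence for $F'$ and $g_2$. It acts as $g$ where both matrices are $1$ and fixes all other stickers.

**Part 4.** The all-ones matrix is an equality test. Applying $g$ to all clusters and then $g^{-1}$ where $F=1$ shows that $\operatorname{cost}(\neg F)\le\operatorname{cost}(F)+c_0h$.

Let $t_d$ be the largest cost of a formula with at most $d$ levels of binary gates and arbitrary negations. Then $t_0\le2c_0h$. Part 3 and De Morgan's laws give $t_{d+1}\le4t_d+c_0h$. Hence $t_d\le3c_04^dh$. ∎

## B Proofs Omitted from Section 3

An instance of Label Cover is a bipartite graph with sides $A$ and $B$, an alphabet $\Sigma$, and a nonempty relation $\Pi_{ab}\subseteq\Sigma^2$ for each edge $ab$. A labeling $f:A\cup B\to\Sigma$ *satisfies* $ab$ if $(f(a),f(b))\in\Pi_{ab}$.

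**Theorem 9** ([1, 20]; see [11])**.** *For every $\varepsilon>0$ there are $d$ and $\Sigma$ such that, on $d$-regular instances with alphabet $\Sigma$, it is NP-hard to distinguish whether some labeling satisfies all edges or every labeling satisfies at most an $\varepsilon$ fraction of them.*

The repeated clause–variable game of [11] has one constant degree on each side. To make it regular, replace each vertex by as many copies as its degree, and each edge by all edges between the copies of its ends. This preserves the largest satisfiable fraction, as one sees by choosing a random copy of each vertex.

*Proof of Lemma 5.* Take an instance from Theorem 9 with $\varepsilon<1/(32K^2)$, and let $\nu=|A|=|B|$. The graph $G$ has sides $U=A\times[d]$ and $V=B\times[d]$, so $N=2\nu d$. For now, the sets are named by the triples in $(A\cup B)\times[d]\times\Sigma$. We reduce their number at the end.

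Let $ab$ be an edge and let $c,c'\in[d]$. Put
$$H=\{(a,c',\lambda):\lambda\in\Sigma\}\cup\{(b,c,\lambda'):\lambda'\in\Sigma\}.$$
Call a pair $\{(a,c',\lambda),(b,c,\lambda')\}$ *good* if $(\lambda,\lambda')\in\Pi_{ab}$. For every $S\subseteq H$ that meets all good pairs, add an edge with list $S$ between $(a,c)$ and $(b,c')$.

A set $X$ meets all these lists if and only if it contains a good pair. Indeed, a good pair meets every list, and if $X$ contains no good pair, then $H\setminus X$ is a list that $X$ misses. The maximum degree of $G$ is at most $\Delta=d^24^{|\Sigma|}$.

Suppose that a labeling $f$ satisfies all edges. For each vertex $(v,c)$ of $G$ let
$$X_{(v,c)}=\{(v,c',f(v)):c'\in[d]\}\cup\{(w,c,f(w)):w\text{ adjacent to }v\}.$$
The sets of any two adjacent vertices share a good pair. So this is a cover, and its size is $2dN$.

Conversely, suppose that there is a cover of size at most $KdN$. Choose $c,c'\in[d]$ uniformly and independently, and put
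$$\Lambda(a)=\{\lambda:(a,c',\lambda)\in X_{(a,c)}\},\qquad\Lambda(b)=\{\lambda':(b,c,\lambda')\in X_{(b,c')}\}.$$
For every edge $ab$, the product $\Lambda(a)\times\Lambda(b)$ meets $\Pi_{ab}$. The expectation of $\sum_v|\Lambda(v)|$ is at most $KdN/d^2=2K\nu$. Fix $c,c'$ for which the sum is at most this value.

We finish with the usual rounding for the Min-Rep problem [14]. At most $\nu/2$ vertices have $|\Lambda(v)|>4K$, and they touch at most half of the $\nu d$ edges. Choosing a uniform label from each $\Lambda(v)$ satisfies every other edge with probability at least $1/(16K^2)$. So some labeling satisfies a fraction of at least $1/(32K^2)>\varepsilon$ of the edges.

It remains to reduce the number of sets. Say that a vertex of $G$ *sees* a triple if the triple occurs in the list of an incident edge. Each vertex sees at most $2d|\Sigma|$ triples, and each triple is seen by at most $2d$ vertices. We can therefore color the triples greedily with $r=\max\{6,4d^2|\Sigma|\}$ colors so that no vertex sees two triples of the same color. Replace each triple in each list by its color.

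A cover by triples gives a cover by colors that is no larger. Conversely, given a cover by colors, let each vertex choose the triples that it sees and whose colors it has chosen. This is a cover by triples that is no larger. Hence $\mathrm{OPT}$ is unchanged. ∎

*Proof of Lemma 6.* **Part 1.** Let $\ell$ have direction $\tau$, and suppose that $j\notin\ell$ or $\tau\notin S$. Parametrize the points $i\in\ell$ by $z=s(i)$. Then $i_\tau=z-c$ for a constant $c$, and the other coordinates of $i$ are constant. If $i\in Z_{\tau'}(j)$ with $\tau'\in S$, then
$$\sum_{t\ne\tau'}(i_t-j_t)\,z^{2t}=0.$$
The left side is a polynomial in $z$ of degree at most $2r+1$. If $\tau'\ne\tau$, its coefficient of $z^{2\tau+1}$ is $1$. If $\tau'=\tau$, then $j\notin\ell$, so one of its coefficients $i_t-j_t$ is nonzero. In both cases it has at most $2r+1$ roots. Counting the point $j$ as well, we get
$$|\ell\cap J_S(j)|\le r(2r+1)+1=\beta.$$

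**Part 2.** By the definition of $Z_\tau$, the points of a chain have pairwise distinct values of $s$. Let $Y$ consist of the first $r(2r+1)=\beta-1$ points, and let $j$ be any later point. Then $Y\subseteq\bigcup_\tau Z_\tau(j)$, so some $Z_\tau(j)$ contains a subset $Y_0\subseteq Y$ of size $2r+1$.

The pair $(\tau,Y_0)$ prescribes the values of $\phi_{\tau,j}$ at $2r+1$ distinct arguments. Since this polynomial has degree at most $2r$, the pair determines it, and hence determines a line through $j$. There are at most $r2^\beta$ such pairs, and there are $2\beta r2^\beta+1$ later points. So $2\beta+1$ of these points lie on one line. ∎
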